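\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,cite}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Sab{S_{a,b}}

\begin{document}

\begin{center}
{\large \bf Denominators in Polynomial Reduction and Super Congruences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The polynomial reduction of Hou, Mu and Zeilberger splits a polynomial multiple of a hypergeometric term into a difference and a reduced part, at the price of a denominator of factorial size. We determine the true denominators. For rational parameters, and apart from finitely many primes, the denominator of the difference part is the least common multiple of the factors in their bound, and that of the reduced part is an explicit squarefree number. For algebraic parameters we find the exact order of growth. We also show that, for irreducible terms, the symmetry which makes the reduction preserve parity is necessary. As an application, we extend their family of super congruences with fourth powers to the modulus $p^5$ and to all primes $p\ge5$.
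\end{abstract}

\section{Introduction}

Many super congruences come in infinite families, obtained by raising a linear factor of the summand to an odd power. Let $(z)_k=z(z+1)\cdots(z+k-1)$, and for positive odd integers $m,n$ put
\[
S_m(n)=\sum_{k=0}^{(n-1)/2}(4k+1)^m\left(\frac{(1/2)_k}{(1)_k}\right)^4 .
\]
The congruence $S_1(p)\equiv p \pmod{p^3}$ of van Hamme \cite{vH} was lifted to the modulus $p^4$ by Long \cite{Long}. Wang and Hu \cite[Theorem 1.2]{WH} proved that for all primes $p\ge5$ and all $e\ge1$,
\begin{equation}\label{WH}
S_1(p^e)\equiv p^e+\tfrac76\,p^{e+3}B_{p-3}\pmod{p^{e+4}},
\end{equation}
where $B_n$ is the $n$-th Bernoulli number. A conjecture of Guo \cite{Guo17}, with the range of primes corrected as in \cite{HMZ}, asks for constants $b_m$ such that
\begin{equation}\label{Guo}
S_m(p^e)\equiv b_m\,p^e \pmod{p^{e+3}} \qquad\mbox{for } p\ge5,\ p>(m-1)/2 .
\end{equation}

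Hou, Mu and Zeilberger \cite{HMZ} obtained the case $e=1$, with rational $b_m$, by polynomial reduction. For a hypergeometric term $t_k$ and a polynomial $f$, this process gives
\[
f(k)t_k=\Delta_k\big(g(k)t_k\big)+h(k)t_k ,
\]
where $g$ and $h$ are polynomials and $h$ has bounded degree. Their main theorem says that $h$ inherits the parity of $f$ when $t_k$ is suitably symmetric. For congruences one also needs the denominators of $g$ and $h$. Let $t_k=((\alpha)_k/k!)^r$, where $\alpha$ has denominator $D$, and let $f=(2Dk+D\alpha)^m$. Then \cite[Theorem 4.3]{HMZ} gives the common denominator
\begin{equation}\label{Cm}
C_m=\prod_{\substack{0\le s\le m-r+1\\ s\equiv m-r+1\ ({\rm mod}\ 2)}} D(r\alpha+s),
\end{equation}
for which $\log|C_m|\sim\frac12 m\log m$. For $r=4$, $\alpha=1/2$ and odd $m$, they conjectured that $h$ has no denominator at all.

We show that $C_m$ is far too large, and we find what replaces it. Consider the powers up to $m$ that have the parity of $m$, and write $\langle z\rangle_p$ for the least nonnegative residue of $z$ modulo $p$.
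\begin{itemize}
\item Away from the primes dividing $2D$, the common denominator of the polynomials $g$ is exactly the \emph{least common multiple} of the factors in \eqref{Cm}.
\item A prime $p>Dr(1+|\alpha|)$ divides the common denominator of the polynomials $h$ \emph{at most once}. It does so if and only if it divides a factor in \eqref{Cm} with $s<r\langle-\alpha\rangle_p$. For $\alpha=1/2$ we get the exact power of every odd prime.
\item For $r\ge3$, only finitely many primes occur in the polynomials $h$ of a given parity precisely in two cases: $(r,D)=(4,2)$ with $m$ odd, and $(r,D)=(3,3)$ with $m\equiv3\alpha\pmod2$.
\end{itemize}
The first two statements are special cases of Theorem~\ref{main}, which allows arbitrary rational parameters. For algebraic parameters we prove that the denominators have size $\exp(\kappa m\log m+O(m))$, with an explicit rational $\kappa\in[0,1)$. As an application, we evaluate $S_m(p^e)$ modulo $p^{e+4}$ for all odd $m$ and all $p\ge5$. The restriction $p>(m-1)/2$ in \eqref{Guo} turns out to be sharp for $e=1$ and unnecessary for $e\ge2$.

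Reductions for general hypergeometric terms go back to Abramov and Petkov\v{s}ek \cite{AP} and to Chen, Huang, Kauers and Li \cite{CHKL}. The parity theorem of \cite{HMZ} was extended to holonomic sequences by Wang and Zhong \cite{WZ}, and to $q$-holonomic sequences by Wang, Yang and Zhong \cite{WYZ}. Panraksa \cite{Pan} studied the arithmetic of the reduction for $(-1)^k(1/2)_k^3/k!^3$, where no denominators arise. Guo \cite{GuoB,GuoC} proved his conjecture \eqref{Guo} and its companion for alternating cubes by means of $q$-congruences. We include a short proof that $b_m$ is an integer, as conjectured in \cite{HMZ}, but Guo's work concerns the same constants and we claim no priority for this single case. Denominators of the terms $t_k$ themselves are a different, classical subject; see \cite{FGM}, and see \cite{Ken} for the use of Chebotarev's theorem there. We know of no earlier improvement of \eqref{Cm} for general $r$ and $\alpha$.

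The material is arranged as follows. Section 2 sets up the reduction and proves a converse of the parity theorem. Section 3 treats rational parameters, and Section 4 treats algebraic ones. Section 5 contains the super congruences.

\section{The Difference Space and Its Denominators}

Let $K$ be a field of characteristic zero, and let $t_{k+1}/t_k=a(k)/b(k)$ with nonzero $a,b\in K[k]$. Put
\[
c(k)=b(k-1),\qquad Lx=a(k)x(k+1)-c(k)x(k).
\]
Then
\begin{equation}\label{tele}
\Delta_k\big(c(k)x(k)t_k\big)=(Lx)(k)\,t_k ,
\end{equation}
and the difference space of \cite{HMZ} is $\Sab=L(K[k])$. We write $\N=\{0,1,2,\ldots\}$.

Fix $\gamma\in K$ and let $\tau f(k)=f(-2\gamma-k)$. We call $f$ \emph{even} or \emph{odd} if $\tau f=f$ or $\tau f=-f$, that is, if it involves only even or only odd powers of $k+\gamma$. The classes of the even and of the odd polynomials form complementary subspaces of $K[k]/\Sab$ exactly when $\tau\Sab=\Sab$. This is what it means for the reduction to preserve parity. The first half of the next theorem is essentially due to \cite{HMZ,WZ}. The second half shows that their symmetry condition cannot be weakened. Its coprimality hypothesis is the irreducibility meant in the abstract.

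\begin{theo}\label{parity}
If $\tau a=\pm c$, then $\tau\Sab=\Sab$. Conversely, assume that $\Sab\ne K[k]$ and that $a(k+n)$ and $b(k)$ are coprime for all $n\in\N$. If $\tau \Sab=\Sab$, then $\tau a=\pm c$.
\end{theo}
\pf
Put $a_1=\tau c$, $c_1=\tau a$ and $L_1x=a_1(k)x(k+1)-c_1(k)x(k)$. With $\tilde x(k)=x(1-2\gamma-k)$ we have
\begin{equation}\label{tauL}
\tau(Lx)=-L_1\tilde x .
\end{equation}
Hence $\tau\Sab=L_1(K[k])$. If $\tau a=\pm c$, then $L_1=\pm L$, which gives the first assertion.

Now let $\tau\Sab=\Sab$, and put $W=c_1(k)a(k-1)-c(k)a_1(k-1)$. For every polynomial $x$,
\[
Wx=L\big(a_1(k-1)x\big)-L_1\big(a(k-1)x\big)\in\Sab .
\]
Suppose that $W\ne0$. Then the largest ideal of $K[k]$ contained in $\Sab$ has a nonzero generator $u$, which is not constant because $\Sab\ne K[k]$. In each of $L(u(k-1)x)$ and $L(u(k)x)$, one of the two terms is a multiple of $u$, so the other term lies in $\Sab$ for all $x$. Therefore $u$ divides both $c(k)u(k-1)$ and $a(k)u(k+1)$. Choose roots $\rho$ and $\rho+n$ of $u$, with $n\in\N$, such that $\rho-1$ and $\rho+n+1$ are not roots. Then $b(\rho-1)=a(\rho+n)=0$, against the hypothesis.

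Thus $W=0$. Since $a(k-1)$ and $c(k)$ are coprime and $\deg a_1c_1=\deg ac$, we get $(a_1,c_1)=\lambda(a,c)$ for a constant $\lambda$. Finally, $a=\tau c_1=\lambda a_1=\lambda^2a$, so $\lambda=\pm1$. \qed

From now on $K=\Q$. If $a$ and $b$ have different leading terms, all the polynomials $Lk^s$ have the same leading coefficient, and only finitely many primes can enter the denominators. We therefore assume that $a$ and $b$ are monic of the same degree $r\ge2$, and write
\[
a(k)=\prod_{i=1}^r(k+\alpha_i),\qquad c(k)=\prod_{i=1}^r(k+\beta_i),\qquad \sigma=\sum_{i=1}^r(\alpha_i-\beta_i)\in\Q .
\]
We call the $\alpha_i,\beta_i$ the \emph{parameters}. For every integer $s$, expansion at infinity gives
\begin{equation}\label{lead}
Lk^s=(\sigma+s)k^{s+r-1}+\mbox{lower terms}.
\end{equation}
As in \cite{HMZ}, we assume that the pair $(a,b)$ is not degenerated, which means $-\sigma\notin\N$. Every polynomial $f$ then has a unique decomposition
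\[
f=L(Qf)+Rf,\qquad \deg Rf\le r-2 .
\]
We call $Qf$ the \emph{certificate} and $Rf$ the \emph{reduced part} of $f$. The pair is called \emph{symmetric} if $\tau a=(-1)^rc$. In that case \eqref{tauL} becomes
\begin{equation}\label{sym}
\tau(Lx)=(-1)^{r-1}L\tilde x ,
\end{equation}
so $R$ commutes with $\tau$.

\begin{defi}
For $m\ge r-1$, let $d_m$ and $d_m^*$ be the least common denominators of the coefficients of $Rk^j$ and of $Qk^j$, respectively, for $0\le j\le m$. For a symmetric pair, define $\delta_m$ and $\delta_m^*$ in the same way from the powers $(k+\gamma)^j$ with $0\le j\le m$ and $j\equiv m\pmod 2$. Put
\[
I_m=\{0,1,\ldots,m-r+1\},\qquad I_m'=\{s\in I_m\colon s+r-1\equiv m\ ({\rm mod}\ 2)\}.
\]
\end{defi}

We write $v_p$ for the $p$-adic valuation. The valuation of a polynomial is the least valuation of its coefficients. Choose a positive integer $H$ with $Ha,Hc\in\Z[k]$, and let $A=H(|\sigma|+1)$. By \eqref{lead}, both $d_m$ and $d_m^*$ divide $\prod_{s\in I_m}H(\sigma+s)$, and each factor has absolute value at most $Am$. If $\sigma\in\Z_p$, then
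\begin{equation}\label{count}
\#\{s\in I_m\colon v_p(\sigma+s)\ge i\}\le m/p^i+1 ,
\end{equation}
and this set is empty when $p^i>Am$. If $\sigma\notin\Z_p$, each factor has valuation at most $v_p(H)$. This proves the following crude bound.

\begin{lem}\label{crude}
No prime greater than $Am$ divides $d_md_m^*$. For each fixed prime $p$ we have $v_p(d_md_m^*)=O(m)$.
\end{lem}

\section{The case when the parameters are rational}

In this section the parameters are rational with common denominator $D$, and $p$ is a prime not dividing $D$. Put
\[
\ell=\ell_p=\min_{\pi}\sum_{i=1}^r\langle\beta_{\pi(i)}-\alpha_i\rangle_p ,
\]
where $\pi$ runs over the permutations of $\{1,\ldots,r\}$. Note that $0\le\ell<rp$ and $\ell\equiv-\sigma\pmod p$. We number the $\beta_i$ so that the identity attains the minimum, and set
\[
\ell_{p,i}=\langle\beta_i-\alpha_i\rangle_p,\qquad X_0=\prod_{i=1}^r(k+\alpha_i)_{\ell_{p,i}} .
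\]
Define $(z)_{-n}=1/(z-n)_n$ for $n>0$. Then $z(z+1)_n=(z+n)(z)_n$ for all $n\in\Z$. Hence, for any integers $n_1,\ldots,n_r$,
\begin{equation}\label{LX}
X=\prod_{i=1}^r(k+\alpha_i)_{n_i}\quad\Longrightarrow\quad
LX=X\cdot\Big(\prod_{i=1}^r(k+\alpha_i+n_i)-\prod_{i=1}^r(k+\beta_i)\Big).
\end{equation}
In particular, $LX_0\equiv0\pmod p$. We first show that $X_0$ is a solution of least degree.

\begin{lem}\label{kernel}
If $x\in\F_p[k]$ is nonzero and $Lx=0$, then $\deg x\ge\ell$.
\end{lem}
\pf
We use induction on $\deg x$, for all choices of the parameters in $\F_p$. If $a=c$ in $\F_p[k]$, then $\ell=0$. Otherwise some linear factor, say $k+\alpha_1$, has higher multiplicity in $a$ than in $c$. Since $a(k)x(k+1)=c(k)x(k)$, we can write $x=(k+\alpha_1)x_1$. Then $x_1$ solves the same equation with $\alpha_1$ replaced by $\alpha_1+1$. This replacement lowers $\ell$ by at most one, so $\deg x_1\ge\ell-1$. \qed

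The reduction in \cite{HMZ} divides by the numbers $\sigma+s$ one after another. The next lemma gives a basis in which these divisions do not interact. The idea is to use \eqref{LX} with negative $n_i$ allowed, and then to take polynomial parts. Let $\mathfrak I$ be the ideal of $\Z_p[k]$ generated by $p$ and $k^p-k$.

\begin{lem}\label{basis}
For each $s\in\N$ there exist $x_s,y_s,z_s\in\Z_p[k]$ such that
\begin{equation}\label{xyz}
(\sigma+s)\,y_s=Lx_s+z_s
\end{equation}
and the following hold.
\begin{itemize}
\item[{\rm(1)}] $x_s$ is monic of degree $s$, $y_s$ is monic of degree $s+r-1$, and $\deg z_s\le r-2$.
\item[{\rm(2)}] If $s=\ell+pJ$ with $J\in\N$, then $v_p(z_s)\ge J+1$ and $x_s\in\mathfrak I^J$.
\item[{\rm(3)}] If the pair is symmetric and $p$ is odd, then $\tau y_s=(-1)^{s+r-1}y_s$.
\end{itemize}
\end{lem}
\pf
We work in the ring $\mathcal R=\Z_p((k^{-1}))$, in which monic polynomials are units, and write $[Y]$ for the polynomial part of $Y\in\mathcal R$. Since $\sigma+s\ne0$, we can choose integers $n_1,\ldots,n_{r-1}$ with
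\[
\alpha_i+n_i\equiv\beta_i\pmod{(\sigma+s)\Z_p}.
\]
Let $n_r=s-n_1-\cdots-n_{r-1}$. Then $\sum_i(\alpha_i+n_i-\beta_i)=\sigma+s$, so the congruence also holds for $i=r$. The function $X$ in \eqref{LX} is a monic element of $\mathcal R$ of degree $s$. The bracket in \eqref{LX} is divisible by $\sigma+s$ and has leading term $(\sigma+s)k^{r-1}$. Hence $LX=(\sigma+s)Y$, where $Y\in\mathcal R$ is monic of degree $s+r-1$. Put
\[
x_s=[X],\qquad y_s=[Y],\qquad z_s=[L(X-x_s)] .
\]
Then \eqref{xyz} holds. Since $X-x_s$ has negative degree, \eqref{lead} gives $\deg z_s\le r-2$. This proves (1).

Let $s=\ell+pJ$. Then $p$ divides $\sigma+s$, so $n_i=\ell_{p,i}+pj_i$ with integers $j_i$ whose sum is $J$. Thus $X/X_0$ is a product of finitely many factors $(k+\rho)_p^{\pm1}$ with $\rho\in\Z_p$, and the exponents add up to $J$. Writing $w=k^p-k$, we have $(k+\rho)_p=w+pF_\rho$ with $F_\rho\in\Z_p[k]$. Consequently
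\[
X=X_0\,w^J\prod_\rho\Big(1+\frac{pF_\rho}{w}\Big)^{\pm1}
\equiv\sum_{i=0}^{J}p^i\,w^{J-i}H_i \pmod{p^{J+1}\mathcal R}
\]
for some $H_i\in\Z_p[k]$. The right-hand side is a polynomial in $\mathfrak I^J$. Therefore $x_s\in\mathfrak I^J$ and $X-x_s\in p^{J+1}\mathcal R$, which proves (2).

For (3), note that $2\gamma=\alpha_1+\beta_j$ for some $j$, so $\gamma\in\Z_p$. With $\varepsilon=(-1)^{s+r-1}$, replace $x_s,y_s,z_s$ by
\[
\frac{x_s+(-1)^s\tilde x_s}{2},\qquad \frac{y_s+\varepsilon\tau y_s}{2},\qquad\frac{z_s+\varepsilon\tau z_s}{2}.
\]
By \eqref{sym}, the identity \eqref{xyz} persists. So do (1) and (2), because $x\mapsto\tilde x$ preserves $\mathfrak I$. \qed

We can now prove the main theorem. Here $\max\emptyset=0$.

\begin{theo}\label{main}
Let $p\nmid D$ and $m\ge r-1$. Put
\[
E=\max\{v_p(\sigma+s)\colon s\in I_m,\ s<\ell_p\},\qquad
\eta_p=\max_{J\in\N}\big(v_p(\sigma+\ell_p+pJ)-J-1\big).
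\]
Then the following hold.
\begin{itemize}
\item[{\rm(1)}] $v_p(d_m^*)=\max\{v_p(\sigma+s)\colon s\in I_m\}$.
\item[{\rm(2)}] $E\le v_p(d_m)\le\max\{E,\eta_p\}$, and $\eta_p$ is finite. In particular, $v_p(d_m)$ is bounded in $m$.
\item[{\rm(3)}] If $p>D(r+|\sigma|)$, then $\eta_p=0$ and $v_p(d_m)=E\le1$.
\end{itemize}
If the pair is symmetric and $p$ is odd, the same statements hold with $d_m,d_m^*,I_m$ replaced by $\delta_m,\delta_m^*,I_m'$.
\end{theo}
\pf
The polynomials $1,k,\ldots,k^{r-2}$ and $y_s$ $(s\in I_m)$ form a $\Z_p$-basis of the polynomials in $\Z_p[k]$ of degree at most $m$. By \eqref{xyz},
\[
Qy_s=\frac{x_s}{\sigma+s},\qquad Ry_s=\frac{z_s}{\sigma+s}.
\]
Since $x_s$ is monic, (1) follows. We also obtain
\begin{equation}\label{exact}
v_p(d_m)=\max\Big\{0,\ \max_{s\in I_m}\big(v_p(\sigma+s)-v_p(z_s)\big)\Big\}.
\end{equation}
Only those $s$ with $s\equiv\ell\pmod p$ can give a positive term. If such an $s$ is less than $\ell$, then $z_s\equiv-Lx_s\not\equiv0\pmod p$ by Lemma~\ref{kernel}, so the term equals $v_p(\sigma+s)$. If $s=\ell+pJ$ with $J\in\N$, the term is at most $\eta_p$ by Lemma~\ref{basis}(2). This gives the inequalities in (2).

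Let $P=D(r+|\sigma|)$. The nonzero integer $D(\sigma+\ell+pJ)$ has absolute value at most $Pp(J+1)$, so $\eta_p$ is finite. If $p>P$, this bound is less than $p^{J+2}$, whence $\eta_p=0$. In the same way $0<|D(\sigma+s)|\le Pp<p^2$ for $0\le s<\ell$, whence $E\le1$.

In the symmetric case, use instead the basis consisting of the $y_s$ with $s\in I_m'$ and the powers $(k+\gamma)^j$ with $j\le r-2$ and $j\equiv m\pmod2$. \qed

\begin{coro}\label{rate}
The part of $d_m$ prime to $2D$ is either bounded or equal to $\exp(\lambda m+o(m))$ for a positive rational number $\lambda$. For a symmetric pair, the same holds for $\delta_m$ when $m$ has a fixed parity.
\end{coro}
\pf
By Theorem~\ref{main}(2), we may ignore finitely many primes. Let $s_p$ be the least $s\in\N$ with $v_p(\sigma+s)>0$; in the case of $\delta_m$ we also require $s+r-1\equiv m\pmod2$. A large prime $p$ divides the denominator, necessarily once, if and only if $s_p<\ell_p$ and $s_p\le m-r+1$.

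For $\xi\in D^{-1}\Z$ and large $p$ we have $\langle-\xi\rangle_p=\xi'p-\xi$, where $\xi'\in D^{-1}\Z$ depends only on $\xi$ and on $p$ modulo $D$. Hence, for large $p$ in a reduced residue class $u$ modulo $2D$,
\[
s_p=\theta_up-\sigma,\qquad \ell_p=\theta_u'p-\sigma
\]
with rational constants $\theta_u,\theta_u'$. Here $\theta_u>0$ because $-\sigma\notin\N$. If no class has $\theta_u<\theta_u'$, no large prime occurs. Otherwise the prime number theorem for arithmetic progressions gives the assertion, with
\[
\lambda=\frac1{\varphi(2D)}\sum_{u\colon\theta_u<\theta_u'}\frac1{\theta_u}. \tag*{\rule{4pt}{7pt}}
\]

Now let $t_k=((\alpha)_k/k!)^r$. This pair is symmetric, with
\[
\alpha_i=\alpha,\qquad\beta_i=0,\qquad\gamma=\alpha/2,\qquad\sigma=r\alpha,\qquad\ell_p=r\langle-\alpha\rangle_p .
\]
The factors of $C_m$ are the numbers $D(\sigma+s)$ with $s\in I_m'$, so Theorem~\ref{main} contains the first two statements listed in the introduction. For these terms we can say more.

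\begin{theo}\label{power}
Let $t_k=((\alpha)_k/k!)^r$, where $\alpha$ has denominator $D$ and $-r\alpha\notin\N$.
\begin{itemize}
\item[{\rm(1)}] If $\alpha=1/2$, then for every odd prime $p$,
\[
v_p(\delta_m)=\max\{v_p(r+2s)\colon s\in I_m',\ 2s<r(p-1)\}.
\]
\item[{\rm(2)}] Let $r\ge3$ and fix the parity of $m$. The set of primes dividing at least one $\delta_m$ is finite if and only if either $(r,D)=(4,2)$ and $m$ is odd, or $(r,D)=(3,3)$ and $m\equiv3\alpha\pmod2$.
\end{itemize}
\end{theo}
\pf
Let $n=\langle-\alpha\rangle_p$, so that $\ell=rn$.

(1) The right-hand side is the number $E$ of Theorem~\ref{main}, formed with $I_m'$. We must show that no $s=\ell+pJ\in I_m'$ with $J\in\N$ contributes more than $E$ to the symmetric version of \eqref{exact}.

Suppose that $J=0$. We have $LX_0=X_0\big((k+\alpha+n)^r-k^r\big)$, and for $j\ge1$,
\[
\binom rj(\alpha+n)^j=(\sigma+\ell)\binom{r-1}{j-1}\frac{(\alpha+n)^{j-1}}{j}\in(\sigma+\ell)\Z_p ,
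\]
since $v_p(\alpha+n)\ge1$. So in the proof of Lemma~\ref{basis} we may start from $x_\ell=X_0$ and $z_\ell=0$, and there is no contribution.

Suppose that $J\ge1$. As $r+2s=p(r+2J)$, the contribution is at most $i=v_p(r+2J)-J$, and we may assume that $i\ge1$. Then $3\le p^i\le(r+2J)/p^J\le(r+2)/3$. Hence $r\ge7$ and $2p^i\le r\le\ell$. There is thus an integer $s'$ with $0\le s'<\ell$, $s'\equiv s\pmod2$ and $p^i\mid r+2s'$. It belongs to $I_m'$, so $i\le E$.

(2) For large $p$ we have $n=up/D-\alpha$, where $1\le u\le D$ and $\gcd(u,D)=1$. Each such $u$ occurs for infinitely many $p$. The integers $s\in[0,\ell)$ with $v_p(\sigma+s)>0$ are $s=\ell-ip$ for $1\le i\le h$, where
\[
h=\lfloor\ell/p\rfloor=\lceil ru/D\rceil-1 .
\]
For the last equality, note that if $ru/D$ is an integer, then $r\alpha$ is an integer and hence positive. The corresponding degrees $s+r-1$ are congruent to $r(n+1)+i-1$ modulo $2$. By Theorem~\ref{main}(3), the prime $p$ occurs for both parities of $m$ if $h\ge2$, only for $m\equiv r(n+1)\pmod 2$ if $h=1$, and never if $h=0$.

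Finiteness thus requires $ru/D\le2$ for $u=\max\{D-1,1\}$. This leaves three cases.
\begin{itemize}
\item If $(r,D)=(3,2)$, then $h=1$, and $n=p/2-\alpha$ takes each parity infinitely often.
\item If $(r,D)=(4,2)$, then $h=1$ and $r(n+1)$ is even.
\item If $(r,D)=(3,3)$, then $h=0$ for $u=1$. For $u=2$ we have $h=1$ and $3n=2p-3\alpha$, so $r(n+1)\equiv3\alpha+1\pmod2$.
\end{itemize}
This completes the proof. \qed

\noindent{\it Remark 1.} For general parameters we have no closed formula for $v_p(d_m)$ at the finitely many primes with $p\mid D$ or $\eta_p>0$. At the latter, \eqref{exact} still applies, but the equality $v_p(d_m)=E$ can fail. Indeed, let $t_k=((\alpha)_k/k!)^2$ and $f_j=k(k-1)\cdots(k-j+1)$. Then
\[
L\big(f_j(k-1)\big)=(2\alpha+j)f_{j+1}+(\alpha+j)^2f_j ,
\]
so $Rf_j=(-1)^j(\alpha)_j^2/(2\alpha)_j$. For $\alpha=3/25$ and $p=3$ we have $\ell_3=E=0$, whereas $v_3(Rf_4)=-1$.

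\section{The case when the parameters are algebraic}

We now allow arbitrary monic $a,b\in\Q[k]$ of degree $r\ge2$ with $-\sigma\notin\N$. Let $G$ be the Galois group of the splitting field of $ab$. For $g\in G$ put
\[
\Phi_g(w)=\prod_{i=1}^r(w+g\alpha_i-\alpha_i)-\prod_{i=1}^r(w+g\beta_i-\beta_i),\qquad \nu(g)=r-1-\deg\Phi_g ,
\]
with $\nu(g)=\infty$ and $1/\nu(g)=0$ if $\Phi_g=0$. Since $\sum\alpha_i$ and $\sum\beta_i$ are rational, $\nu(g)\ge1$. Since $G$ permutes the $\alpha_i$ and the $\beta_i$, the function $\nu$ is constant on conjugacy classes.

Let $\mathfrak p$ be a prime of the splitting field above $p$, with Frobenius element $g$. For all but finitely many $p$, we have $a,c\in\Z_p[k]$ and
\[
\prod_{j=0}^{p-1}(k+\alpha_i+j)\equiv k^p-k+g\alpha_i-\alpha_i\pmod{\mathfrak p},
\]
and likewise for $\beta_i$. Discarding finitely many more primes, we get the following equality of degrees in $\F_p[k]$, where $\nu=\nu(g)$:
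\begin{equation}\label{norm}
\deg\Big(\prod_{j=0}^{p-1}a(k+j)-\prod_{j=0}^{p-1}c(k+j)\Big)=p(r-1-\nu).
\end{equation}
We call the remaining primes \emph{good}. The proof of the next lemma uses the $p$-th iterate of a difference operator, a standard device in characteristic $p$ (see \cite{PS}).

\begin{lem}\label{local}
For a good prime $p$, let $V=\sum_{s\in I_m}v_p(\sigma+s)$ and $V'=\sum_{s\in I_m}\max\{v_p(\sigma+s)-1,0\}$. Then
\[
\frac V\nu\le v_p(d_m)\le v_p(d_m^*)\le1+\frac{m}{p\nu}+V' .
\]
\end{lem}
\pf
The middle inequality follows from $Rf=f-L(Qf)$. On $\F_p(k)$, consider the operator $Tx=c^{-1}Lx$. It lowers the degree of $x$ by at least one, and by exactly one if $\sigma+\deg x\not\equiv0\pmod p$. Since $T^p=(T+1)^p-1$ and $(T+1)x=(a/c)\,x(k+1)$, the operator $T^p$ is multiplication by $\prod_{j=0}^{p-1}a(k+j)/c(k+j)-1$. By \eqref{norm},
\begin{equation}\label{Tp}
\deg T^px=\deg x-p(\nu+1)\qquad(x\ne0).
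\end{equation}

For the upper bound, put $e(s)=v_p(d^*_{s+r-1})$ for $s\ge0$, and $e(s)=0$ for $s<0$, including $s=-\infty$. If $v_p(\sigma+s)=0$, then $e(s)=e(s-1)$ by \eqref{lead}. Suppose that $v_p(\sigma+s)\ge1$. Then $X=T^{p-1}k^{s+p-1}$ has degree $s$, and $\deg LX=s+r-1-p\nu$ by \eqref{Tp}. Normalize the polynomial part of $X$ and lift it to a monic $x\in\Z_p[k]$ of degree $s$. Then
\[
Lx=(\sigma+s)k^{s+r-1}+pF_1+F_2
\]
with $F_1,F_2\in\Z_p[k]$, $\deg F_1\le s+r-2$ and $\deg F_2\le\max\{s+r-1-p\nu,\,r-2\}$. Applying $Q$, we find
\[
e(s)\le v_p(\sigma+s)-1+\max\{e(s-1),\ e(s-p\nu)+1\}.
\]
By induction, $e(s)\le1+\lfloor s/(p\nu)\rfloor+\sum_{j=0}^s\max\{v_p(\sigma+j)-1,0\}$, as required.

For the lower bound we may assume that $\nu<\infty$. For nonzero $x\in\F_p[k]$ we have $\deg T^px\le\deg Tx-(p-1)$, so \eqref{Tp} gives
\begin{equation}\label{drop}
\deg Lx\ge\deg x+r-1-p\nu .
\end{equation}
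In particular, $L$ is injective modulo $p$. Let $P_j$ be the module of polynomials in $\Z_p[k]$ of degree at most $j$, and let $M$ be the cokernel of
\[
L\colon P_{m-r+1}\longrightarrow P_m/P_{r-2}.
\]
This map has a square triangular matrix with diagonal entries $\sigma+s$, so $|M|=p^V$. If $f$ and $Rf$ are $p$-integral, then so is $Qf$, by the injectivity just noted. Hence $R$ induces an isomorphism $M\cong R(P_m)/P_{r-2}$, and $M$ has exponent $p^{v_p(d_m)}$.

The dimension of $M/pM$ equals that of the kernel of the same matrix modulo $p$. A nonzero $x$ in this kernel has $\deg Lx\le r-2$. Therefore $\deg x\equiv-\sigma\pmod p$ by \eqref{lead}, and $\deg x<p\nu$ by \eqref{drop}. Only $\nu$ degrees are possible, so $M$ can be generated by $\nu$ elements. It follows that $V\le\nu\,v_p(d_m)$. \qed

\begin{theo}\label{alg}
Let $\kappa=|G|^{-1}\sum_{g\in G}1/\nu(g)$. Then $0\le\kappa<1$, and
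\[
\log d_m=\kappa\,m\log m+O(m),\qquad \log d_m^*=\kappa\,m\log m+O(m).
\]
In particular, the denominators grow at most exponentially if and only if $\Phi_g=0$ for all $g\in G$.
\end{theo}
\pf
We have $\kappa<1$ because $\nu(1)=\infty$. By Lemma~\ref{crude}, it suffices to consider the good primes $p\le Am$. For these, $V\ge m/p-r$, and $V'\le2m/p^2+\log_p(Am)$ by \eqref{count}. By Lemma~\ref{local}, both $v_p(d_m)$ and $v_p(d_m^*)$ equal
\[
\frac m{p\nu}+O\Big(\frac m{p^2}+\log_p(Am)\Big),
\]
uniformly in $p$. Multiply by $\log p$ and sum over $p$. The errors add up to $O(m)$ by Chebyshev's estimate. For the main terms, Chebotarev's theorem with error term \cite{LO} and partial summation give
\[
\sum_{p\le x,\ {\rm Frob}_p\in C}\frac{\log p}{p}=\frac{|C|}{|G|}\log x+O(1)
\]
for each conjugacy class $C$ of $G$. The theorem follows. \qed

\begin{ex}
Let $a=(k+1)^3-2$ and $b=(k+1)^3$. Then $G$ is the symmetric group on three letters, with $\nu=1$ on the transpositions and $\nu=2$ on the $3$-cycles. Hence $\kappa=2/3$. So some hypothesis on the parameters is needed in Theorem~\ref{main}.
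\end{ex}

\section{The case when $t_k=(1/2)_k^4/(1)_k^4$}

For this term we have $r=4$, $\sigma=2$, $\gamma=1/4$, and $\ell_p=2p-2$ for odd $p$. The denominators obtained in \cite[Lemma 4.4]{HMZ} for $(4k+1)^m$ are $(\frac{m-1}2)!$ for odd $m$ and $(m-1)!!$ for even $m$. The true denominators of the reduced parts are as follows. We write $h_j$ for the complete homogeneous symmetric polynomial of degree $j$, and put $(-1)!!=1$.

\begin{lem}\label{four}
\begin{itemize}
\item[{\rm(1)}] If $m=2\mu+1$, then $R\big((4k+1)^m\big)=b_m(4k+1)$ with the integer
\[
b_m=\sum_{j=0}^{\mu}(-1)^j\binom{2j}{j}\big((2j-1)!!\big)^2\,h_{\mu-j}\big(1^2,5^2,\ldots,(4j+1)^2\big).
\]
\item[{\rm(2)}] If $m\ge4$ is even, the least common denominator of the coefficients of $1$ and $(4k+1)^2$ in $R\big((4k+1)^j\big)$, for even $j\le m$, is the product of the odd primes less than $m$.
\end{itemize}
\end{lem}
\pf
(1) Let
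\[
g_j=\prod_{i=0}^{j-1}\big((4k+1)^2-(4i+1)^2\big)=16^j\,(k+\tfrac12)_j\,(k-j+1)_j .
\]
A direct computation gives
\begin{align*}
L\big(16^j(k+\tfrac12)_j(k-j)_j\big)&=g_j\cdot\big((k+\tfrac12)^3(k+\tfrac12+j)-k^3(k-j)\big)\\
&=\frac{4k+1}{32}\big((j+1)g_{j+1}+2(2j+1)^3g_j\big).
\end{align*}
By induction,
\[
R\big((4k+1)g_j\big)=\frac{(-2)^j((2j-1)!!)^3}{j!}\,(4k+1)=(-1)^j\binom{2j}j\big((2j-1)!!\big)^2(4k+1).
\]
It remains to use Newton's expansion $(4k+1)^{2\mu}=\sum_{j=0}^\mu h_{\mu-j}(1^2,5^2,\ldots,(4j+1)^2)\,g_j$.

(2) The denominator divides $(m-1)!!$ by \cite[Lemma 4.4]{HMZ}, so it is odd. For an odd prime $p$, the only $s\in[0,2p-2)$ with $p\mid s+2$ is $s=p-2$. It belongs to $I_m'$ exactly when $p<m$. Now apply Theorem~\ref{power}(1). \qed

\begin{ex}
We have $b_1,b_3,b_5,b_7=1,-1,3,-23$. For $m=10$ the bound $9!!=945$ is replaced by $3\cdot5\cdot7$, and indeed
\[
R\big((4k+1)^{10}\big)=\frac{432113\,(4k+1)^2+71968}{105}.
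\]
\end{ex}

The certificates have unbounded powers of $p$ in their denominators, by Theorem~\ref{main}(1). Lemma~\ref{basis} shows, however, that their \emph{values} on $\Z_p$ lose at most one factor $p$. This leads to the following congruences, in which $p$ and $m$ are unrelated.

\begin{theo}\label{cong}
Let $m$ be a positive odd integer. Put $q_m=Q\big((4k+1)^m\big)$ and
\[
c_m=\tfrac1{16}\,q_m(\tfrac12),\qquad c_m'=\tfrac1{32}\,\frac{dq_m}{dk}(\tfrac12).
\]
Then for every prime $p\ge5$,
\begin{align}
S_m(p)&\equiv b_m\Big(p+\frac76p^4B_{p-3}\Big)+16^{p-1}p^4(c_m+c_m'p)\pmod{p^5},\label{e1}\\
S_m(p^e)&\equiv b_m\Big(p^e+\frac76p^{e+3}B_{p-3}\Big)\pmod{p^{e+4}}\qquad(e\ge2).\label{e2}
\end{align}
Moreover, $pc_m,pc_m'\in\Z_p$ for all $m$. We have $c_m\in\Z_p$ if $m<2p+1$, but $c_m\notin\Z_p$ if $m=2p+1$.
\end{theo}
\pf
The case $m=1$ is \eqref{WH}, so let $m\ge3$. Sum \eqref{tele} over $0\le k\le(n-1)/2$, and use $(k+1)^4t_{k+1}=(k+\frac12)^4t_k$. This gives
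\begin{equation}\label{boundary}
S_m(n)=b_mS_1(n)+\frac{n^4}{16}\;t_{(n-1)/2}\;q_m\Big(\frac{n+1}2\Big).
\end{equation}

By the proof of Theorem~\ref{main}, $q_m$ is a $\Z_p$-linear combination of the polynomials $x_s/(s+2)$ with $s$ even and $s\le m-3$. Substitute $k=(1+py)/2$. If $v_p(s+2)\le1$, the coefficient of $y^i$ in $x_s/(s+2)$ has valuation at least $i-1$. Otherwise $s=2p-2+pJ$ with $J\ge2$ even, and
\[
v_p(s+2)=1+v_p(J+2)\le J-1 .
\]
The substitution maps $\mathfrak I$ into $p\Z_p[y]$, and $x_s\in\mathfrak I^J$. So in this case $x_s/(s+2)$ is mapped into $p\Z_p[y]$. Altogether, the coefficient of $y^i$ in $q_m((1+py)/2)$ has valuation at least $\min\{i-1,1\}$. It follows that $pc_m,pc_m'\in\Z_p$, and that
\[
q_m\Big(\frac{p^e+1}2\Big)\in p^{-1}\Z_p,\qquad
q_m\Big(\frac{p+1}2\Big)-16(c_m+c_m'p)\in p\Z_p .
\]

Since $t_k=\binom{2k}k^4/256^k\in\Z_p$, we obtain from \eqref{boundary} that $S_m(p^e)\equiv b_mS_1(p^e)\pmod{p^{4e-1}}$. For $e\ge2$ we have $4e-1\ge e+4$, so \eqref{WH} yields \eqref{e2}. For $e=1$, Morley's congruence \cite{Mor}
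\[
\binom{p-1}{(p-1)/2}\equiv(-1)^{(p-1)/2}4^{p-1}\pmod{p^3}
\]
gives $t_{(p-1)/2}\equiv16^{p-1}\pmod{p^3}$. Now \eqref{e1} follows from \eqref{boundary} and \eqref{WH}.

If $m<2p+1$, none of the even numbers $s+2\le m-1$ is divisible by $p$, so $q_m\in\Z_p[k]$. If $m=2p+1$, then $pq_m\in\Z_p[k]$ has degree $2p-2$ and leading coefficient $4^m/2$, and $L(pq_m)\equiv0\pmod p$. By Lemma~\ref{kernel}, $pq_m$ is congruent modulo $p$ to a unit times $X_0=(k+\frac12)_{(p-1)/2}^4$. As $X_0(\frac12)=((\frac{p-1}2)!)^4$ is a unit, $v_p(c_m)=-1$. \qed

\noindent{\it Remark 2.} Thus $S_m(p)\equiv b_mp+c_mp^4\pmod{p^4}$ for all odd $m$ and all $p\ge5$. In particular, $S_m(p)\equiv b_mp$ always holds modulo $p^3$. It holds modulo $p^4$ for $p>(m-1)/2$, and it fails modulo $p^4$ for $p=(m-1)/2$. For instance, $b_{11}=-10515$, and
\[
S_{11}(5)\equiv5\,b_{11}+2\cdot5^3\pmod{5^4}.
\]

\end{document}
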